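\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\huge Sub-Gaussian Location Estimation in All Directions at Once, without Moments or Tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hodges-Lehmann (HL) estimator of a center of symmetry has sub-Gaussian tails, needs no moments and has no tuning parameter. Applied coordinate by coordinate to dependent variables, however, it can be arbitrarily inefficient for their linear contrasts. Applied contrast by contrast, it does not define a vector. This paper shows that a single vector can estimate every contrast as accurately as the univariate HL estimator does. For any centrally symmetric density on $\RR^d$ and $n\ge d^{1+\epsilon}$ observations, we construct a \emph{tuning-free} estimator whose error, outside an event of probability $\exp(-n^{c(\epsilon)})$, is a sub-Gaussian random vector. Its scale in each direction is at most a dimension-free multiple of the median absolute deviation in that direction divided by $\sqrt n$. Hence one estimator attains the Gaussian error bound in every norm. When $n\ge d^{2+\epsilon}$, it retains the full efficiency of the HL estimator in every direction, including the classical bound $0.864$ relative to the mean. The sample size requirement is nearly sharp: when $n\le d/16$, no estimator improves on a single observation by more than a constant factor in all directions. The results cover the two-sample shift model without symmetry. Given control variables, they also yield \emph{moment-free} factor-adjusted multiple testing under arbitrary dependence.
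\end{abstract}

\section{Introduction}

High-dimensional measurements are often both heavy-tailed and strongly dependent. Gene expressions share batch effects, and asset returns share market factors. In such data the most informative quantities are linear contrasts, since a well-chosen contrast cancels the shared noise. For Gaussian data this causes no difficulty. The sample mean estimates all contrasts optimally, and its error is a Gaussian vector, so it is also optimal in every norm. It is natural to ask whether any estimator has these properties when the tails are arbitrary.

For a single variable the answer is classical. The estimator of \citet{HL1963} is the median of the pairwise averages, and its efficiency relative to the mean is at least $108/125=0.864$ \citep{HL1956}. \citet{FLY2022} developed its non-asymptotic theory, including a sub-Gaussian deviation bound, and used it coordinatewise for tuning-free and moment-free multiple testing under weak dependence. They left open how to adjust for strong dependence without bringing back moments and tuning parameters, as Huber-type methods do \citep{Fan2019}. Finite-sample estimators that adapt further to the shape of a univariate noise density are given by \citet{GLP2023}, \citet{CV2025} and \citet{WG2026}.

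The multivariate problem is much less settled. \citet{Bickel1964} showed that co\-or\-di\-nate\-wise HL estimation can have arbitrarily low efficiency. For an illustration, let the noise be $(f_1,f_2,f_1+f_2)$ plus a small perturbation, with $f_1,f_2$ independent standard normal. The contrast $(1,1,-1)$ is almost noiseless. The HL estimator is not additive, so the three marginal estimates lose this accuracy entirely. Proposed remedies include spatial HL estimators \citep{Chaudhuri1992}, data-driven changes of basis \citep{CC1998}, and multivariate ranks \citep{HP2002,HS2023}. Their efficiency theory fixes the dimension, and their efficiency bounds concern elliptical or otherwise structured families. An estimator based on the full $d$-variate score is asymptotically best in every direction, but it requires learning a function of $d$ variables.

A second line of work studies non-asymptotic mean estimation under finite variance. \citet{LM2019a} attain the Gaussian bound in the Euclidean norm. For a general norm, the bound of \citet{LM2019b} contains a Rademacher average that can far exceed its Gaussian counterpart. \citet{BM2025} obtain Gaussian-width bounds by chaining, given prior knowledge of the $L_2$ metric. \citet{LM2024} obtain direction-dependent accuracy under an $L_q$--$L_2$ moment equivalence. These estimators are built for a specified confidence level and a specified geometry. Without moments, \citet{DL2023} obtain the rate $\sqrt{d/n}$ in a Mahalanobis-type norm, and \citet{NST2023} treat product and elliptical laws in the Euclidean norm. None of these results shows that the error vector is itself sub-Gaussian.

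In this paper we observe independent and identically distributed (i.i.d.) vectors
\begin{align}\label{model}
X_i=\theta+\xi_i\in\RR^d,\qquad i=1,\ldots,n,
\end{align}
where $\xi_1$ has an unknown centrally symmetric density. The noise level in a direction $v$ is measured by the median absolute deviation
\begin{align*}
s(v)=\inf\{t\ge0:\PP(|\ip{\xi_1}{v}|\le t)\ge 1/2\}.
\end{align*}
The HL estimator of the projected data estimates $\ip{\theta}{v}$ with a sub-Gaussian error of scale $s(v)/\sqrt n$. These estimates are not linear in $v$, and $s$ need not be equivalent to a norm with dimension-free constants. The obvious way to reconcile them is to intersect confidence intervals over all directions, but the required uniformity costs a factor $\sqrt d$. We show that this cost can be removed.

Our main results are the following.
\begin{itemize}
\item If $n\ge d^{1+\epsilon}$, one tuning-free estimator $\hat\theta$ satisfies
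\begin{align*}
\PP\big\{|\ip{\hat\theta-\theta}{v}|>C_\epsilon\, t\,s(v)/\sqrt n\big\}\le 2e^{-t^2/2}+e^{-n^{c(\epsilon)}}
\quad\text{for all } v\in\RR^d,\ t>0,
\end{align*}
with the same exceptional event for all $v$. It follows that $\hat\theta$ attains the Gaussian-width bound in every norm. To our knowledge, no such estimator was known even for symmetric noise with finite covariance.
\item If $n\ge d^{2+\epsilon}$, there is no loss in the constant: in each direction $\hat\theta$ is asymptotically at least as efficient as the univariate HL estimator. No elliptical, product or factor structure is assumed.
\item If $n\le d/16$, every estimator has error of order $s(v)$ in some direction for some symmetric density. The threshold for the phenomenon is therefore $n=d^{1+o(1)}$.
\item Given control variables, we obtain multiple tests with false discovery rate (FDR) control under arbitrary dependence. Their detection threshold is that of the best linear adjustment of each variable.
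\end{itemize}

The estimator is generalized least squares applied to HL estimates in a short, data-selected list of directions. Combining correlated estimates in this way is classical \citep{Hansen1982}. Determinant potentials are familiar from optimal design \citep{KW1960} and linear bandits \citep{APS2011}. The new step is to show that $d\,\mathrm{polylog}(n)$ directions control all the others, whatever the correlations among the estimates, and that they can be found in few enough rounds to use fresh data in each round.

\subsection{Roadmap}
In \S\ref{sec:est} we construct the estimator and state its guarantees for the one- and two-sample problems. The lower bound on the sample size is in \S\ref{sec:lower}, and \S\ref{sec:test} treats large-scale multiple testing. Limitations and open problems are discussed in \S\ref{sec:conc}. The appendix contains the proofs.

\subsection{Notation}
The letters $c,C,C_0,C_1,\ldots$ denote positive universal constants; $c$ and $C$ may change from line to line. We write $\II\{\cdot\}$ for an indicator, $\|\cdot\|_2$ for the Euclidean norm, and $\preceq$ for the positive semidefinite order. The median of an even number of values is the midpoint of the two middle ones.

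\section{Estimation and Inference}\label{sec:est}

\subsection{One-sample Problem}

The only distributional condition is the following.

\begin{assumption}\label{as:sym}
The vector $\xi_1$ has a Lebesgue density, and $\xi_1$ and $-\xi_1$ have the same law.
\end{assumption}

Put $\Lambda=\lceil\log n\rceil$ and $\eta=1/\Lambda$. An integer $J$ indexes the relation between the sample size and the dimension.

\begin{assumption}\label{as:size}
We have $1\le J\le\Lambda/16$ and $n\ge C_0\,d^{1+1/J}\Lambda^{19}$, where $C_0$ is a sufficiently large universal constant.
\end{assumption}

If $n\ge d^{1+\epsilon}$ and $n$ is large, any fixed integer $J>1/\epsilon$ will do. Define
\begin{align}\label{param}
k=\Big\lfloor\Big(\frac{n}{d^{1+1/J}\Lambda^{11}}\Big)^{1/4}\Big\rfloor,\qquad
N=dk^3\Lambda^6,\qquad T=\lceil5\Lambda^3d^{1/J}\rceil .
\end{align}
No input to the procedure depends on the noise law, a norm or a confidence level.

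A \emph{block} is a set of $k$ consecutive observations. Its HL estimate in direction $v$ is
\begin{align*}
H(v)=\mathrm{median}\{\ip{X_i+X_j}{v}/2:\ i<j\text{ in the block}\}.
\end{align*}
Our benchmark is its normalized truncated variance
\begin{align}\label{sigmak}
\sigma_k^2(v)=k\,\EE\big[\{H(v)-\ip{\theta}{v}\}^2\,\II\{|H(v)-\ip{\theta}{v}|\le2s(v)\}\big].
\end{align}
Lemma~\ref{lem:HL} shows that $\sigma_k(v)\le Cs(v)$ under Assumption~\ref{as:sym} alone.

\subsubsection{The Estimator}\label{sec:proc}

The \emph{pilot sample} consists of $JT+3$ disjoint portions of $2N$ blocks each. Since $JT+3\le\Lambda^4d^{1/J}/2$, it contains at most $\eta n$ observations. The rest of the data is divided into $R$ blocks, with $Rk\ge(1-2\eta)n$ and $R\ge N$. Within a portion, $H_b$ denotes the HL estimate from block $b$.

\medskip\noindent\emph{Step 1 (rough scale).} From the first portion, let $r(v)$ be the $\lceil N/8\rceil$-th smallest of the numbers $|\ip{X_{2i-1}-X_{2i}}{v}|$, $i\le N$.

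\medskip\noindent\emph{Step 2 (standard error).} From the second portion, compute
\begin{align}\label{sighat}
\hat\sigma^2(v)=\frac1N\sum_{b=1}^N\min\Big[\frac k2\{H_{2b-1}(v)-H_{2b}(v)\}^2,\ 2kr^2(v)\Big]+\eta\, r^2(v),
\end{align}
and put $S=\{u:\hat\sigma(u)=1\}$. Almost surely $r$ and $\hat\sigma$ are continuous, homogeneous and positive away from zero, so $S$ is compact and meets every ray. Let $W_0$ be a basis of $\RR^d$ taken from $S$ in which every element of $S$ has coefficients of absolute value at most $2$. By Cramer's rule, a basis of maximal absolute determinant qualifies.

\medskip\noindent\emph{Step 3 (selection of directions).} For a list $W$ of directions, let $U$ be the matrix with these directions as rows, and let $h_b=(H_b(u))_{u\in W}$. From a fresh portion we can compute
\begin{align}\label{Mhat}
\hat M=\frac{k}{2N}\sum_{b=1}^N(h_{2b-1}-h_{2b})(h_{2b-1}-h_{2b})^\top+\eta I,\qquad
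\hat\Gamma=(U^\top\hat M^{-1}U)^{-1}.
\end{align}
Run the rounds $t=0,\ldots,JT-1$, grouped into $J$ consecutive \emph{phases} of $T$ rounds. Phase $j$ has the threshold $\tau_j=j(1+8J\eta)$. In a round $t$ of phase $j$, compute $\hat M_t,\hat\Gamma_t$ from \eqref{Mhat} with $W=W_t$, and measure distances in the norm $(x^\top\hat\Gamma_tx)^{1/2}$. Start with an empty \emph{batch}. As long as some $u\in S$ has squared distance greater than $\tau_j$ from the span of the batch, add a farthest such $u$ to the batch. This stops after at most $d$ additions. Append the batch to $W_t$ to obtain $W_{t+1}$.

\medskip\noindent\emph{Step 4 (least squares).} With $W=W_{JT}$, compute \eqref{Mhat} from the last portion. Let $\bar h$ be the average of $h_b$ over the $R$ remaining blocks, and output
\begin{align}\label{est}
\hat\theta=\hat\Gamma U^\top\hat M^{-1}\bar h,\qquad \hat V=(1+3\eta)\frac{n}{Rk}\,\hat\Gamma .
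\end{align}
Ties are broken by any measurable rule. Apart from that rule, the construction is affine equivariant.

\subsubsection{Sub-Gaussian Error in All Directions}

Let $\cD$ be the $\sigma$-field generated by the pilot sample. The matrix $\hat V$ is $\cD$-measurable. The next theorem is our main result.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:sym} and~\ref{as:size}, there is an event $\cE$ with $\PP(\cE)\ge1-e^{-ck}$ such that
\begin{align}\label{mgf}
\EE\big[\exp\big(\ip{\hat\theta-\theta}{v}\,\II_{\cE}\big)\,\big|\,\cD\big]\le\exp\Big(\frac{v^\top\hat Vv}{2n}\Big)\quad\text{for all }v\in\RR^d .
\end{align}
Moreover, on $\cE$, simultaneously for all $v\in\RR^d$,
\begin{align}\label{dom}
v^\top\hat Vv\le\omega^2(v):=J(1+C_1J\eta)\{\sigma_k^2(v)+6\eta s^2(v)\}\le C_2J\,s^2(v).
\end{align}
In particular, for every $v$ and $t>0$,
\begin{align}\label{tail}
\PP\big\{|\ip{\hat\theta-\theta}{v}|>t\,\omega(v)/\sqrt n\big\}\le2e^{-t^2/2}+e^{-ck}.
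\end{align}
\end{theorem}

Inequality \eqref{mgf} says that the error is a sub-Gaussian vector with an \emph{observable} covariance proxy. Inequality \eqref{dom} says that this one quadratic form is bounded, in every direction, by about $J$ times the variance of the univariate HL estimator. If $n\ge d^{1+\epsilon}$ and $J>1/\epsilon$ is fixed, then $k$ is at least a positive power of $n$. If $n\ge Cd\log^{19}n$, one can take $J=\lfloor\Lambda/16\rfloor$, and the standard errors lose a factor of order at most $\sqrt{\log n}$.

Because the exceptional event does not depend on $v$, the theorem controls every norm.

\begin{corollary}\label{cor:norm}
Under the conditions of Theorem~\ref{thm:main}, let $\Sigma$ be any positive semidefinite matrix with $s^2(v)\le v^\top\Sigma v$ for all $v$, and let $G\sim N(0,\Sigma)$. For every norm $\|\cdot\|$ with dual $\|\cdot\|_*$ and every $\delta\in(0,1)$, with probability at least $1-\delta-e^{-ck}$,
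\begin{align}\label{norm}
\|\hat\theta-\theta\|\le C\sqrt{\frac Jn}\Big\{\EE\|G\|+\sup_{\|v\|_*\le1}(v^\top\Sigma v)^{1/2}\sqrt{\log(2/\delta)}\Big\}.
\end{align}
If the covariance exists, one may take $\Sigma=2\Cov(\xi_1)$. The bound also holds with $J\Sigma$ replaced by $\hat V$, the expectation being over $G$ only.
\end{corollary}

For fixed $J$, the right side of \eqref{norm} has the order of the error of the sample mean for $N(\theta,\Sigma)$ data. The same $\hat\theta$ serves all norms and all $\delta\ge e^{-ck}$, and it does not use $\Sigma$. Some restriction such as symmetry is unavoidable: for the class of all finite-variance laws, no mean estimator is sub-Gaussian over a wide range of confidence levels, even when $d=1$ \citep{DLLO2016}.

\subsubsection{Asymptotic Efficiency}

Theorem~\ref{thm:main} also preserves the leading constant.

\begin{corollary}\label{cor:eff}
Consider a sequence of models satisfying Assumptions~\ref{as:sym} and~\ref{as:size}, with $J$ fixed and $n\to\infty$. Let $v=v_n$ be directions for which $\ip{\xi_1}{v}$ has a fixed square-integrable density $f$. Then
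\begin{align*}
\limsup_{n\to\infty}\,n\,\EE\big(\ip{\hat\theta-\theta}{v}^2\,\II_\cE\big)\le\limsup_{n\to\infty}\omega^2(v)=\frac{J}{12(\int f^2)^2}\le\frac{125}{108}\,J\Var\ip{\xi_1}{v}.
\end{align*}
\end{corollary}

The quantity $1/\{12(\int f^2)^2\}$ is the asymptotic variance of the univariate HL estimator. Thus, when $n\ge C_0d^2\Lambda^{19}$ and $J=1$, nothing is lost by requiring the estimates of all contrasts to come from one vector. The efficiency bound $0.864$ then holds in each such direction, for arbitrary dependence and growing dimension.

\begin{remark}\label{rem:comp}
Searching over all of $S$ is a nonconvex problem, and we do not claim a polynomial-time algorithm for it. If only finitely many contrasts matter, one can replace $S$ by these contrasts and the coordinate axes, normalized by $\hat\sigma$. The proof is unchanged, and it gives \eqref{dom} for the listed directions. The running time is then polynomial in $n$, $d$ and the length of the list, with $W_0$ computed by the exchange algorithm of \citet{AK2008}.
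\end{remark}

\subsection{Two-sample Problem}

Let $Y_j=\theta^\circ+\varepsilon_j$, $j=1,\ldots,m$, be a second i.i.d.\ sample, independent of the first, and let $\Theta=\theta-\theta^\circ$. In the shift model, the symmetry assumption is not needed.

\begin{corollary}\label{cor:two}
Suppose that $\xi_1$ and $\varepsilon_1$ have the same density, which may be arbitrary, or that they have two centrally symmetric densities. Apply \eqref{est} to the differences $X_i-Y_i$, $i\le\min(n,m)$. If Assumption~\ref{as:size} holds for the sample size $\min(n,m)$, then Theorem~\ref{thm:main} and Corollary~\ref{cor:norm} hold for the resulting estimator of $\Theta$, with this sample size and with the noise $\xi_1-\varepsilon_1$.
\end{corollary}

This is immediate, since in both cases $\xi_1-\varepsilon_1$ satisfies Assumption~\ref{as:sym}.

\section{Necessary Sample Size}\label{sec:lower}

Any one contrast can be estimated at the rate $s(v)/\sqrt n$ in any dimension. A single vector cannot do this for all contrasts unless $n$ is at least of order $d$.

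\begin{theorem}\label{thm:lower}
Let $d\ge C$ and $n\le d/16$. For every estimator $\tilde\theta$, there are a center $\theta$, a noise law satisfying Assumption~\ref{as:sym}, and a direction $v\ne0$ such that
\begin{align*}
\PP\big\{|\ip{\tilde\theta-\theta}{v}|>s(v)/400\big\}>1/10 .
\end{align*}
\end{theorem}

The error of the single observation $X_1$ has median $s(v)$ in every direction. Below $d/16$ observations, therefore, only a constant factor can be gained uniformly. Above $d^{1+\epsilon}$ observations, Theorem~\ref{thm:main} gains the full factor $\sqrt n$.

\section{Large-scale Multiple Testing}\label{sec:test}

We now test $H_{0,\ell}:\theta_\ell=0$ for $\ell=1,\ldots,p$, where $p$ may be much larger than $n$. Suppose that we also observe a set $\cC$ of $d-1$ \emph{control variables}, whose centers are known to be zero. Negative control genes are a standard example \citep{GS2012}. Write $X_i^{(\ell)}=(X_{i\ell},X_{i\cC})\in\RR^d$. Its center $\theta^{(\ell)}$ satisfies $\ip{\theta^{(\ell)}}{v}=\theta_\ell$ for every $v$ with $v_1=1$.

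Apply \eqref{est} to $X_1^{(\ell)},\ldots,X_n^{(\ell)}$ to obtain $\hat\theta^{(\ell)}$ and $\hat V_\ell$. Let $\hat v_\ell$ minimize $v^\top\hat V_\ell v$ subject to $v_1=1$, and define
\begin{align*}
P_\ell=\min\Big\{1,\ 2\exp\Big(-\frac{n\ip{\hat\theta^{(\ell)}}{\hat v_\ell}^2}{2\,\hat v_\ell^\top\hat V_\ell\hat v_\ell}\Big)\Big\}.
\end{align*}
We use the step-up procedure of \citet{BY2001}, with critical values $\alpha j/(pa_p)$, where $a_p=\sum_{j=1}^p1/j$. Let $\omega_\ell(v)$ be the function in \eqref{dom} for the $\ell$th subvector, and put $\omega_\ell^*=\inf\{\omega_\ell(v):v_1=1\}$.

\begin{theorem}\label{thm:fdr}
Suppose that Assumption~\ref{as:size} holds and that the noise of each $X_1^{(\ell)}$ satisfies Assumption~\ref{as:sym}. Under arbitrary dependence among the variables,
\begin{align*}
\mathrm{FDR}\le\alpha+pe^{-ck}.
\end{align*}
For $\beta\in(0,1)$, the hypothesis $H_{0,\ell}$ is rejected with probability at least $1-\beta-e^{-ck}$ whenever
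\begin{align}\label{power}
|\theta_\ell|\ge\frac{\omega_\ell^*}{\sqrt n}\Big\{\sqrt{2\log(2pa_p/\alpha)}+\sqrt{2\log(1/\beta)}\Big\}.
\end{align}
\end{theorem}

To interpret \eqref{power}, suppose that the noise has the factor form $Bf_i+u_i$, and that the $\ell$th row of $B$ lies in the span of the control rows. Then some $v$ with $v_1=1$ cancels the factors, and $\omega_\ell^*$ is at most $C\sqrt J$ times the median absolute deviation of the corresponding contrast of $u_i$. The factors may be arbitrarily strong and heavy-tailed, and neither their number nor their loadings enter the procedure. When controls are available, this answers the question of \citet{FLY2022} on tuning-free factor adjustment.

\section{Conclusion}\label{sec:conc}

Under symmetry, heavy tails do not force a choice of coordinates or of a norm. With slightly more observations than dimensions, one estimator has a sub-Gaussian error vector and matches the univariate HL estimator in all directions. With fewer than $d/16$ observations, this is impossible.

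Several questions remain. First, our exceptional probability is $e^{-ck}$ with $k$ at most $n^{1/4}$, whereas estimators designed for one norm and one confidence level reach $e^{-cn}$. Second, we do not know whether the factor $J$ is necessary for $d\ll n\ll d^2$. Third, the construction establishes what is statistically possible. Its logarithmic factors are far too large for practical use, and the search over all directions may be computationally hard. Finally, Theorem~\ref{thm:fdr} needs control variables, and it would be useful to replace them by a sparsity assumption.

\begin{thebibliography}{99}

\bibitem[Abbasi-Yadkori et~al.(2011)]{APS2011}
Abbasi-Yadkori, Y., P\'al, D. and Szepesv\'ari, C. (2011). Improved algorithms for linear stochastic bandits. \textit{Adv. Neural Inf. Process. Syst.}, \textbf{24}.

\bibitem[Awerbuch and Kleinberg(2008)]{AK2008}
Awerbuch, B. and Kleinberg, R. (2008). Online linear optimization and adaptive routing. \textit{J. Comput. System Sci.}, \textbf{74} 97--114.

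\bibitem[Bartl and Mendelson(2025)]{BM2025}
Bartl, D. and Mendelson, S. (2025). Uniform mean estimation via generic chaining. Preprint.

\bibitem[Benjamini and Yekutieli(2001)]{BY2001}
Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \textit{Ann. Statist.}, \textbf{29} 1165--1188.

\bibitem[Bickel(1964)]{Bickel1964}
Bickel, P.~J. (1964). On some alternative estimates for shift in the $p$-variate one sample problem. \textit{Ann. Math. Statist.}, \textbf{35} 1079--1090.

\bibitem[Chakraborty and Chaudhuri(1998)]{CC1998}
Chakraborty, B. and Chaudhuri, P. (1998). On an adaptive transformation-retransformation estimate of multivariate location. \textit{J. R. Stat. Soc. Ser. B}, \textbf{60} 145--157.

\bibitem[Chaudhuri(1992)]{Chaudhuri1992}
Chaudhuri, P. (1992). Multivariate location estimation using extension of $R$-estimates through $U$-statistics type approach. \textit{Ann. Statist.}, \textbf{20} 897--916.

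\bibitem[Compton and Valiant(2025)]{CV2025}
Compton, S. and Valiant, G. (2025). Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730.

\bibitem[Davidson and Szarek(2001)]{DS2001}
Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. In \textit{Handbook of the Geometry of Banach Spaces}, vol.~1, 317--366. North-Holland.

\bibitem[Depersin and Lecu\'e(2023)]{DL2023}
Depersin, J. and Lecu\'e, G. (2023). On the robustness to adversarial corruption and to heavy-tailed data of the Stahel-Donoho median of means. \textit{Inf. Inference}, \textbf{12} 814--850.

\bibitem[Devroye et~al.(1996)]{DGL1996}
Devroye, L., Gy\"orfi, L. and Lugosi, G. (1996). \textit{A Probabilistic Theory of Pattern Recognition}. Springer.

\bibitem[Devroye et~al.(2016)]{DLLO2016}
Devroye, L., Lerasle, M., Lugosi, G. and Oliveira, R.~I. (2016). Sub-Gaussian mean estimators. \textit{Ann. Statist.}, \textbf{44} 2695--2725.

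\bibitem[Fan et~al.(2019)]{Fan2019}
Fan, J., Ke, Y., Sun, Q. and Zhou, W.-X. (2019). FarmTest: factor-adjusted robust multiple testing with approximate false discovery control. \textit{J. Amer. Statist. Assoc.}, \textbf{114} 1880--1893.

\bibitem[Fan et~al.(2022)]{FLY2022}
Fan, J., Lou, Z. and Yu, M. (2022). Robust high-dimensional tuning free multiple testing. arXiv:2211.11959.

\bibitem[Gagnon-Bartsch and Speed(2012)]{GS2012}
Gagnon-Bartsch, J.~A. and Speed, T.~P. (2012). Using control genes to correct for unwanted variation in microarray data. \textit{Biostatistics}, \textbf{13} 539--552.

\bibitem[Gupta et~al.(2023)]{GLP2023}
Gupta, S., Lee, J.~C.~H. and Price, E. (2023). Finite-sample symmetric mean estimation with Fisher information rate. arXiv:2306.16573.

\bibitem[Hallin and Paindaveine(2002)]{HP2002}
Hallin, M. and Paindaveine, D. (2002). Optimal tests for multivariate location based on interdirections and pseudo-Mahalanobis ranks. \textit{Ann. Statist.}, \textbf{30} 1103--1133.

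\bibitem[Hansen(1982)]{Hansen1982}
Hansen, L.~P. (1982). Large sample properties of generalized method of moments estimators. \textit{Econometrica}, \textbf{50} 1029--1054.

\bibitem[Hodges and Lehmann(1956)]{HL1956}
Hodges, J.~L., Jr. and Lehmann, E.~L. (1956). The efficiency of some nonparametric competitors of the $t$-test. \textit{Ann. Math. Statist.}, \textbf{27} 324--335.

\bibitem[Hodges and Lehmann(1963)]{HL1963}
Hodges, J.~L., Jr. and Lehmann, E.~L. (1963). Estimates of location based on rank tests. \textit{Ann. Math. Statist.}, \textbf{34} 598--611.

\bibitem[Hoeffding(1963)]{Hoeffding1963}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.}, \textbf{58} 13--30.

\bibitem[Huang and Sen(2023)]{HS2023}
Huang, Z. and Sen, B. (2023). Multivariate symmetry: distribution-free testing via optimal transport. arXiv:2305.01839.

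\bibitem[Kiefer and Wolfowitz(1960)]{KW1960}
Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. \textit{Canad. J. Math.}, \textbf{12} 363--366.

\bibitem[Lugosi and Mendelson(2019a)]{LM2019a}
Lugosi, G. and Mendelson, S. (2019a). Sub-Gaussian estimators of the mean of a random vector. \textit{Ann. Statist.}, \textbf{47} 783--794.

\bibitem[Lugosi and Mendelson(2019b)]{LM2019b}
Lugosi, G. and Mendelson, S. (2019b). Near-optimal mean estimators with respect to general norms. \textit{Probab. Theory Related Fields}, \textbf{175} 957--973.

\bibitem[Lugosi and Mendelson(2024)]{LM2024}
Lugosi, G. and Mendelson, S. (2024). Multivariate mean estimation with direction-dependent accuracy. \textit{J. Eur. Math. Soc.}, \textbf{26} 2211--2247.

\bibitem[Novikov et~al.(2023)]{NST2023}
Novikov, G., Steurer, D. and Tiegel, S. (2023). Robust mean estimation without moments for symmetric distributions. \textit{Adv. Neural Inf. Process. Syst.}, \textbf{36}.

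\bibitem[Tropp(2012)]{Tropp2012}
Tropp, J.~A. (2012). User-friendly tail bounds for sums of random matrices. \textit{Found. Comput. Math.}, \textbf{12} 389--434.

\bibitem[Vershynin(2018)]{Vershynin2018}
Vershynin, R. (2018). \textit{High-Dimensional Probability}. Cambridge University Press.

\bibitem[Wang and Gao(2026)]{WG2026}
Wang, Q. and Gao, C. (2026). Instance-optimal adaptive location estimation via multiscale mid-summaries. arXiv:2609.20749.

\end{thebibliography}

\newpage
\appendix

\section{Lemmas}

The first lemma is a version of the deviation bound of \citet{FLY2022}. Under symmetry, their lower bound on a density can be replaced by a quantile condition.

\begin{lemma}\label{lem:HL}
Let $H$ be the HL estimator of $k\ge2$ independent copies of a symmetric random variable $z$ with a density. Let $z'$ be an independent copy of $z$, and suppose that $\PP(|z-z'|\le r)\ge1/16$. Then
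\begin{align*}
\PP(|H|>h)\le2\exp(-ckh^2/r^2),\qquad 0<h\le r .
\end{align*}
Consequently $\sigma_k(v)\le Cs(v)$ in \eqref{sigmak}.
\end{lemma}

\begin{proof}
Let $p_i=\PP\{ih\le z<(i+1)h\}$. Since $p_ip_j\le(p_i^2+p_j^2)/2$,
\begin{align*}
\frac1{16}\le\sum_{|i-j|\le\lceil r/h\rceil}p_ip_j\le(2\lceil r/h\rceil+1)\sum_ip_i^2\le\frac{5r}h\,\PP(|z-z'|\le h).
\end{align*}
The variables $z+z'$ and $z-z'$ have the same symmetric law. Hence $\PP(z+z'\le2h)\ge1/2+h/(160r)$. If $H>h$, at most half of the pairwise averages are at most $h$. By the inequality of \citet{Hoeffding1963} for $U$-statistics, this has probability at most $\exp[-2\lfloor k/2\rfloor\{h/(160r)\}^2]$. The lower tail follows by symmetry.

For the last claim, take $z=\ip{\xi_1}{v}$ and $r=2s(v)$, so that $\PP(|z-z'|\le r)\ge1/4$. Then integrate the tail bound over $0<h\le r$.
\end{proof}

\begin{lemma}\label{lem:VC}
Let $Z_1,\ldots,Z_N$ be i.i.d., and let $A_v$, $v\in\RR^d$, be measurable sets. Suppose that, for each $z$, whether $z\in A_v$ is determined by the signs of at most $q$ affine functions of $v$. Then
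\begin{align*}
\PP\Big\{\sup_v\Big|\frac1N\sum_{i=1}^N\II\{Z_i\in A_v\}-\PP(Z_1\in A_v)\Big|>t\Big\}\le8(2Nq+1)^de^{-Nt^2/32}.
\end{align*}
\end{lemma}

\begin{proof}
Let $F(a,d)$ be the maximal number of patterns in $\{-,0,+\}^a$ produced by $a$ affine functions on $\RR^d$. Then $F(a,d)\le F(a-1,d)+2F(a-1,d-1)$, so $F(a,d)\le(2a+1)^d$ by induction. Thus the shatter coefficient on $N$ points is at most $(2Nq+1)^d$. The claim is now the Vapnik-Chervonenkis inequality \citep[Theorem 12.5]{DGL1996}.
\end{proof}

\begin{lemma}\label{lem:cov}
Under Assumption~\ref{as:size}, let $z_1,\ldots,z_{N'}$, $N'\ge N$, be i.i.d.\ vectors in $\RR^m$, where $m\le d\Lambda^4$. Suppose that their coordinates are bounded by $\sqrt{2k/\eta}$ in absolute value, and put $M=\EE z_1z_1^\top+\eta I$. With probability at least $1-2me^{-k/8}$,
\begin{align*}
(1-\eta)M\preceq\frac1{N'}\sum_{b=1}^{N'}z_bz_b^\top+\eta I\preceq(1+\eta)M .
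\end{align*}
\end{lemma}

\begin{proof}
Put $w_b=M^{-1/2}z_b$. Then $\|w_b\|_2^2\le L:=2mk/\eta^2$ and $\EE w_bw_b^\top\preceq I$. The centered matrices $w_bw_b^\top-\EE w_bw_b^\top$ have norm at most $L$ and second moment at most $LI$. By the matrix Bernstein inequality \citep{Tropp2012}, their average has norm greater than $\eta$ with probability at most $2m\exp\{-N\eta^2/(4L)\}$. Finally,
\begin{align*}
\frac{N\eta^2}{4L}=\frac{N\eta^4}{8mk}\ge\frac{k^2}{8\Lambda^2}\ge\frac k8 ,
\end{align*}
because $k\ge\Lambda^2$.
\end{proof}

\section{Proof of Results in \S\ref{sec:est}}

\subsection{Proof of Theorem~\ref{thm:main}}

Assumption~\ref{as:size} gives $k\ge C_0^{1/4}\Lambda^2/2$. For $C_0$ large, a factor $Cn^4$ in front of $e^{-ck}$ can therefore be absorbed by decreasing $c$. We do this without further comment.

For a block, write $\zeta(v)=\sqrt k\{H(v)-\ip{\theta}{v}\}$. Changing the signs of all noise vectors in the block changes the sign of the whole process $\zeta(\cdot)$. Hence $\zeta(\cdot)$ and $-\zeta(\cdot)$ have the same law.

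\subsubsection*{The scale estimates}

Almost surely, no hyperplane through zero contains $d$ of the differences in Step~1. Thus $r(v)>0$ for $v\ne0$. Apply Lemma~\ref{lem:VC} to the slabs $\{x:|\ip xv|\le1\}$, with $q=2$ and $t=1/16$. By rescaling $v$, this covers slabs of every width. Recall that $\PP\{|\ip{\xi_1-\xi_2}{v}|\le2s(v)\}\ge1/4$. With probability at least $1-e^{-k}$, we obtain for all $v\ne0$
\begin{align}\label{rgood}
\PP\{|\ip{\xi-\xi'}{v}|\le r(v)\}\ge1/16\qquad\text{and}\qquad r(v)\le2s(v).
\end{align}
In the first inequality, $r$ is held fixed and $\xi,\xi'$ are fresh copies of the noise.

Condition on the first portion and assume \eqref{rgood}. For a fresh block, define
\begin{align*}
\bar\zeta(v)=\zeta(v)\,\II\{|\zeta(v)|\le\sqrt k\,r(v)\},\qquad K(u,v)=\EE\,\bar\zeta(u)\bar\zeta(v).
\end{align*}
Then $\EE\bar\zeta(v)=0$ and $K(v,v)\le\sigma_k^2(v)$. By Lemma~\ref{lem:HL}, for each fixed $v$,
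\begin{align}\label{trunc}
\PP\{\bar\zeta(v)\ne\zeta(v)\}\le2e^{-ck}.
\end{align}

Let $H,H'$ come from two blocks, and consider the events $\{|H(v)-H'(v)|>1\}$. Each is determined by the ordering of the projected pairwise averages in the two blocks, and by the comparison of $\pm1$ with differences of midpoints of such averages. At most $k^8$ affine functions of $v$ are involved. Apply Lemma~\ref{lem:VC} with $t=\eta/(8k)$, noting that $Nt^2/32=dk\Lambda^4/2048$. With probability at least $1-e^{-k}$, all these events have empirical frequencies within $\eta/(8k)$ of their probabilities.

The summand in \eqref{sighat} equals
\begin{align*}
2kr^2(v)\int_0^1\II\{|H(v)-H'(v)|>2r(v)\sqrt x\}\,dx .
\end{align*}
By homogeneity in $v$, the average in \eqref{sighat} is therefore within $\eta r^2(v)/4$ of its expectation, for all $v$. Unless one of the two blocks is truncated, the summand equals $\{\bar\zeta(v)-\bar\zeta'(v)\}^2/2$. The latter has mean $K(v,v)$, and both quantities lie in $[0,2kr^2(v)]$. By \eqref{trunc}, the expectation of the summand is within $8ke^{-ck}r^2(v)\le\eta r^2(v)/4$ of $K(v,v)$. We conclude that
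\begin{align}\label{sgood}
\max\{K(v,v),\,\eta r^2(v)\}\le\hat\sigma^2(v)\le\sigma_k^2(v)+6\eta s^2(v)\qquad\text{for all }v .
\end{align}
From now on we also condition on the second portion and assume \eqref{sgood}. In particular, every $u\in S$ satisfies
\begin{align}\label{onS}
K(u,u)\le1,\qquad|\bar\zeta(u)|\le\sqrt{k/\eta}.
\end{align}

\subsubsection*{The population least squares covariance}

Let $U_t$ have the elements of $W_t$ as rows, and put
\begin{align*}
M_t=\big(K(u,u')\big)_{u,u'\in W_t}+\eta I,\qquad\Gamma_t=(U_t^\top M_t^{-1}U_t)^{-1}.
\end{align*}
The Gauss-Markov formula states that
\begin{align}\label{GM}
v^\top\Gamma_tv=\min\{a^\top M_ta:\ U_t^\top a=v\}.
\end{align}
It has three consequences:
\begin{align}\label{props}
\Gamma_{t+1}\preceq\Gamma_t,\qquad u^\top\Gamma_tu\le1+\eta\quad(u\in W_t),\qquad u^\top\Gamma_tu\le8d^2\quad(u\in S).
\end{align}
For the first, pad $a$ with zeros. For the second, take $a$ to be a coordinate vector and use \eqref{onS}. The third follows from the second, the choice of $W_0$ and the triangle inequality.

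We regard the computation of \eqref{Mhat} in Step~4 as round $JT$, in which no directions are selected. Call round $t$ \emph{accurate} if $(1-\eta)M_t\preceq\hat M_t\preceq(1+\eta)M_t$. By \eqref{GM} and its analogue for $\hat\Gamma_t$, an accurate round satisfies
\begin{align}\label{acc}
(1-\eta)\Gamma_t\preceq\hat\Gamma_t\preceq(1+\eta)\Gamma_t .
\end{align}

\subsubsection*{The number of selected directions}

The next lemma is deterministic, and it is the core of the proof. Put $\rho_0=d$ and $\tau_0=0$. For $j\ge1$, let $\rho_j$ be the smallest batch size in phase $j$.

\begin{lemma}\label{lem:potential}
Let $t^*$ be a round of phase $j$, and suppose that rounds $0,\ldots,t^*$ are accurate. Then the number $q$ of directions selected in phase $j$, up to and including round $t^*$, satisfies $q\le4\Lambda^3\rho_{j-1}$.
\end{lemma}

\begin{proof}
Let $t_*$ be the first round of phase $j$. Let $A_t=\sum uu^\top$, where the sum is over the batch of round $t$, and put $A=\sum_{t=t_*}^{t^*}A_t$. With $\lambda=\eta/J$, define for $A'\succeq0$
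\begin{align*}
\Psi(A',\Gamma)=\log\det(\Gamma^{-1}+\lambda A')-\log\det\Gamma^{-1}\ge0 .
\end{align*}
If $A'$ is the sum of $uu^\top$ over a list with Gram matrix $G=(u^\top\Gamma u')$, then $\Psi(A',\Gamma)=\log\det(I+\lambda G)$.

\emph{The initial potential is small.} We claim that there is a subspace $E$ of dimension $\rho_{j-1}$ such that every $u\in S$ has squared $\Gamma_{t_*}$-distance at most $b:=\tau_{j-1}/(1-\eta)$ from $E$. For $j=1$, take $E=\RR^d$. For $j>1$, take the span of a smallest batch of phase $j-1$. The claim then follows from the stopping rule in that round, \eqref{acc}, and the monotonicity in \eqref{props}.

Split each of the $q$ directions into its $\Gamma_{t_*}$-orthogonal projection on $E$ and the remainder. Their Gram matrix splits as $G_\parallel+G_\perp$. Here $G_\parallel$ has rank at most $\rho_{j-1}$ and trace at most $8d^2q$, and $\tr G_\perp\le bq$. For positive semidefinite matrices, $\det(I+G+G')\le\det(I+G)\det(I+G')$. Also $q\le Td\le n$ and $8\lambda\le1$. Therefore
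\begin{align}\label{initial}
\Psi(A,\Gamma_{t_*})\le\lambda bq+\rho_{j-1}\log(1+8\lambda d^2q)\le\lambda bq+4\Lambda\rho_{j-1}.
\end{align}

\emph{Each batch lowers the potential.} Let $0\prec P\preceq P'$. The function $A'\mapsto\log\det(P'+A')-\log\det(P+A')$ is nonincreasing in the semidefinite order, since its gradient $(P'+A')^{-1}-(P+A')^{-1}$ is negative semidefinite. Take $P=\Gamma_t^{-1}$ and $P'=\Gamma_{t+1}^{-1}$. As $A_t\preceq A$, we get
\begin{align}\label{super}
\Psi(A,\Gamma_t)-\Psi(A,\Gamma_{t+1})\ge\Psi(A_t,\Gamma_t)-\Psi(A_t,\Gamma_{t+1}).
\end{align}
Suppose that the batch has size $q_t\ge1$. Its Gram determinant in $\hat\Gamma_t$ is the product of the successive squared distances, so it exceeds $\tau_j^{q_t}$. By \eqref{acc}, its Gram determinant in $\Gamma_t$ is at least $a^{q_t}$, where $a=\tau_j/(1+\eta)$. Minkowski's determinant inequality gives
\begin{align*}
\Psi(A_t,\Gamma_t)\ge q_t\log(1+\lambda a)\ge q_t\lambda(a-\lambda a^2/2).
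\end{align*}
The batch belongs to $W_{t+1}$, so \eqref{props} gives
\begin{align*}
\Psi(A_t,\Gamma_{t+1})\le\lambda\tr(\Gamma_{t+1}A_t)\le q_t\lambda(1+\eta).
\end{align*}
Both bounds are trivial for an empty batch. Sum \eqref{super} over $t_*\le t\le t^*$, and use $\Psi\ge0$ and \eqref{initial}, to obtain
\begin{align}\label{balance}
q\lambda\big(a-b-1-\eta-\lambda a^2/2\big)\le4\Lambda\rho_{j-1}.
\end{align}

\emph{The thresholds leave a margin.} Put $x=J\eta\le1/16$. Since $a\ge(1-\eta)\tau_j$ and $b\le(1+2\eta)\tau_{j-1}$,
\begin{align*}
a-b-1-\eta\ge(1+8x)(1-3x)-1-x=4x-24x^2\ge5x/2 .
\end{align*}
Since $a\le3J/2$, we also have $\lambda a^2/2\le9x/8$. The left side of \eqref{balance} is thus at least $q\lambda x=q\eta^2$, and the lemma follows.
\end{proof}

If all rounds before $t$ are accurate, Lemma~\ref{lem:potential} and $\rho_j\le d$ give
\begin{align}\label{size}
|W_t|\le d+4J\Lambda^3d\le d\Lambda^4 .
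\end{align}
Given the earlier portions, $W_t$ is fixed and the blocks of round $t$ are fresh. By \eqref{trunc}, with conditional probability at least $1-2n^2e^{-ck}$, none of these blocks is truncated in any direction of $W_t$. On that event, $\hat M_t-\eta I$ is the empirical second moment of the vectors
\begin{align*}
z_b=\big(\{\bar\zeta_{2b-1}(u)-\bar\zeta_{2b}(u)\}/\sqrt2\big)_{u\in W_t},\qquad b\le N.
\end{align*}
These vectors are i.i.d.\ with second moment $M_t-\eta I$. By \eqref{onS} and \eqref{size}, Lemma~\ref{lem:cov} applies to them. A union bound over the first inaccurate round shows that all rounds are accurate with probability at least $1-e^{-ck}$.

Let $\cE_0\in\cD$ be the event that \eqref{rgood} and \eqref{sgood} hold and all rounds are accurate. Then $\PP(\cE_0)\ge1-e^{-ck}$.

\subsubsection*{Proof of \eqref{dom}}

On $\cE_0$, the smallest batch in a phase is at most the average batch. Lemma~\ref{lem:potential} and \eqref{param} give
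\begin{align*}
\rho_j\le\frac{4\Lambda^3\rho_{j-1}}T\le\frac45\,d^{-1/J}\rho_{j-1},\qquad j=1,\ldots,J .
\end{align*}
Hence $\rho_J\le(4/5)^J<1$, so some round $t$ of phase $J$ has an empty batch. This means that $u^\top\hat\Gamma_tu\le\tau_J$ for \emph{all} $u\in S$. By \eqref{acc} in rounds $t$ and $JT$, monotonicity and homogeneity,
\begin{align*}
v^\top\hat\Gamma v\le\frac{1+\eta}{1-\eta}\,\tau_J\,\hat\sigma^2(v)\qquad\text{for all }v .
\end{align*}
Combine this with \eqref{sgood}, the definition of $\hat V$, and $Rk\ge(1-2\eta)n$. We obtain the first inequality in \eqref{dom} on $\cE_0$. The second follows from Lemma~\ref{lem:HL} and $J\eta\le1/16$.

\subsubsection*{Proof of \eqref{mgf} and \eqref{tail}}

Let $W=W_{JT}$. For the $R$ remaining blocks, put $z_b=(\zeta_b(u))_{u\in W}=\sqrt k(h_b-U\theta)$. With $F=\hat\Gamma U^\top\hat M^{-1}$, we have $FU=I$ and $F\hat MF^\top=\hat\Gamma$. Therefore
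\begin{align*}
\hat\theta-\theta=\frac1{R\sqrt k}\sum_{b=1}^RFz_b .
\end{align*}
Define
\begin{align*}
\cE=\cE_0\cap\Big\{\frac1R\sum_{b=1}^Rz_bz_b^\top\preceq(1+\eta)M_{JT}\Big\}.
\end{align*}
By \eqref{trunc} and Lemma~\ref{lem:cov} applied to the truncated vectors, $\PP(\cE)\ge1-e^{-ck}$. On $\cE$, accuracy of the last round gives $R^{-1}\sum_bz_bz_b^\top\preceq(1+3\eta)\hat M$.

Given $\cD$, the $z_b$ are independent and symmetric. We may thus multiply them by independent random signs without changing their joint law, and doing so does not change $\cE$. Average over the signs, using $\cosh y\le e^{y^2/2}$. Off $\cE$, the average of $\exp(\ip{\hat\theta-\theta}{v}\II_\cE)$ is one. On $\cE$, it is at most
\begin{align*}
\exp\Big\{\frac1{2R^2k}\sum_{b=1}^R(v^\top Fz_b)^2\Big\}\le\exp\Big\{\frac{(1+3\eta)\,v^\top\hat\Gamma v}{2Rk}\Big\}=\exp\Big(\frac{v^\top\hat Vv}{2n}\Big).
\end{align*}
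This proves \eqref{mgf}.

The conditional expectation in \eqref{mgf} equals one off $\cE_0$, and \eqref{dom} holds on $\cE_0$. Hence
\begin{align}\label{uncond}
\EE\exp\big(\ip{\hat\theta-\theta}{v}\II_\cE\big)\le\exp\{\omega^2(v)/(2n)\}\qquad\text{for all }v .
\end{align}
Since $\omega$ is homogeneous, the Chernoff bound gives \eqref{tail}. \qed

\subsection{Proof of Corollary~\ref{cor:norm}}

We use the comparison inequality that follows from Talagrand's majorizing measure theorem and generic chaining \citep[\S\S8.5--8.6]{Vershynin2018}. Suppose that a random vector $Z$ satisfies $\EE e^{\ip Zv}\le e^{v^\top\Sigma v/2}$ for all $v$, and let $G\sim N(0,\Sigma)$. Then for any bounded symmetric set $\mathcal T$, with probability at least $1-\delta$,
\begin{align*}
\sup_{v\in\mathcal T}\ip Zv\le C\Big\{\EE\sup_{v\in\mathcal T}\ip Gv+\sup_{v\in\mathcal T}(v^\top\Sigma v)^{1/2}\sqrt{\log(2/\delta)}\Big\}.
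\end{align*}
By \eqref{uncond} and \eqref{dom}, this applies to $Z=\sqrt{n/(C_2J)}\,(\hat\theta-\theta)\II_\cE$. Taking $\mathcal T$ to be the dual unit ball gives \eqref{norm}. Chebyshev's inequality gives $s^2(v)\le2\Var\ip{\xi_1}{v}$. For the version with $\hat V$, apply the same inequality conditionally on $\cD$ and use \eqref{mgf}. \qed

\subsection{Proof of Corollary~\ref{cor:eff}}

Replace $v$ by $\pm tv$ in \eqref{uncond}, average the two bounds, and let $t\to0$. This gives the first inequality. Since $k\to\infty$, the classical central limit theorem for the HL estimator \citep{HL1963} shows that $\zeta(v)$ converges in law to $N(0,1/\{12(\int f^2)^2\})$. By Lemma~\ref{lem:HL}, the truncation in \eqref{sigmak} has vanishing probability, and the truncated squares are uniformly integrable. Hence $\sigma_k^2(v)\to1/\{12(\int f^2)^2\}$. As $\eta\to0$ and $s(v)$ is fixed, the limit of $\omega^2(v)$ follows. The last inequality is the bound $12\Var\ip{\xi_1}{v}(\int f^2)^2\ge108/125$ of \citet{HL1956}. \qed

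\section{Proof of Results in \S\ref{sec:lower}}

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $\kappa=1/400$ and $D=d-1$. Suppose, for a contradiction, that
\begin{align}\label{contra}
\PP\{|\ip{\tilde\theta-\theta}{v}|\le\kappa s(v)\}\ge0.9
\end{align}
for all centers, admissible noise laws and directions. Any randomization of the estimator is regarded as part of the data.

\emph{A random model.} Draw $\mu\sim N(0,I_D)$ and $\gamma=(\gamma_0,\gamma_1)\sim N(0,I_{1+D})$. Let $X_i=(Y_i,Z_i)$, where
\begin{align*}
Z_i=\mu+G_i,\qquad x_i=(1,Z_i/\sqrt D),\qquad Y_i=\ip\gamma{x_i}+\varepsilon_i,\qquad\varepsilon_i=w_ig_i .
\end{align*}
Here $G_i\sim N(0,I_D)$ and $g_i\sim N(0,1)$. The weight $w_i$ equals $a=1/(100\sqrt n)$ with probability $1/4$, and otherwise equals a number $b\in(0,a)$ to be chosen. All these ingredients are independent.

Given $(\mu,\gamma)$, the $X_i$ follow \eqref{model} and Assumption~\ref{as:sym}, with $\theta=(\gamma_0+\ip{\gamma_1}\mu/\sqrt D,\ \mu)$. The direction $v=(1,-\gamma_1/\sqrt D)$ satisfies $\ip\theta v=\gamma_0$ and $\ip{\xi_i}v=\varepsilon_i$. Since $\frac34\PP(|g_1|\le1)>\frac12$, we have $s(v)\le b$.

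Write $\tilde\theta=(\tilde\theta_1,\tilde\mu)$. The $x_i$ are almost surely linearly independent, so we can decompose
\begin{align}\label{decomp}
(1,\tilde\mu/\sqrt D)=\sum_{i=1}^nc_ix_i+h,\qquad h\perp x_1,\ldots,x_n,
\end{align}
where $c=(c_i)$ and $h$ are functions of the data. Let $\gamma^\perp$ be the component of $\gamma$ orthogonal to $x_1,\ldots,x_n$. Then
\begin{align}\label{error}
\ip{\tilde\theta-\theta}{v}=\Big(\tilde\theta_1-\sum_ic_iY_i\Big)+\sum_ic_iw_ig_i-\ip{\gamma^\perp}h .
\end{align}

\emph{The estimator must use many observations.} Apply \eqref{contra} to the direction $(0,u)$, where $u\sim N(0,I_D)$ is independent of everything else. Its scale $s$ is at most $\|u\|_2$, and $\|u\|_2\le2\sqrt D$ with probability at least $0.99$. So $|\ip{\tilde\mu-\mu}u|\le2\kappa\sqrt D$ with probability at least $0.89$. When $\|\tilde\mu-\mu\|_2>20\kappa\sqrt D$, this event has conditional probability at most $0.08$. Therefore
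\begin{align}\label{muacc}
\PP(\|\tilde\mu-\mu\|_2\le20\kappa\sqrt D)\ge0.8 .
\end{align}

Let $\Pi$ be the orthogonal projection of $\RR^D$ onto $\mu^\perp$. The smallest singular value of a $(D-1)\times n$ standard Gaussian matrix is at least $\sqrt{D-1}-\sqrt n-t$ with probability at least $1-e^{-t^2/2}$ \citep{DS2001}. As $n\le d/16$ and $d$ is large, with probability at least $0.99$,
\begin{align}\label{sing}
\Big\|\sum_iy_i\Pi G_i\Big\|_2\ge\frac{\sqrt D}2\|y\|_2\qquad\text{for all }y\in\RR^n .
\end{align}

Suppose that the events in \eqref{muacc} and \eqref{sing} occur and that $\|h\|_2\le\kappa$. Apply $\Pi$ to the last $D$ coordinates of \eqref{decomp}, and use $\Pi\mu=0$. This gives $\|c\|_2\le42\kappa$. The first coordinate of \eqref{decomp} gives $\sum_ic_i\ge3/4$. The indices with $|c_i|\ge1/(4n)$ therefore carry a total absolute weight of at least $1/2$. By the Cauchy-Schwarz inequality, there are at least $1/(4\|c\|_2^2)\ge20$ of them. Hence the event
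\begin{align*}
\mathcal A=\{\|h\|_2>\kappa\}\cup\{\text{at least 20 indices have }|c_i|\ge1/(4n)\},
\end{align*}
which depends only on the data, has probability at least $0.79$.

\emph{The outliers are invisible.} Given $Z=(Z_i)$ and $(w,g)$, the vector $Y=(Y_i)$ is $N(\varepsilon,\Omega)$, where $\Omega=(\ip{x_i}{x_j})$. Under the same conditioning, $\gamma^\perp$ is a standard Gaussian vector on the orthogonal complement of the $x_i$, independent of $Y$. Define a law $\mathbb Q$ for $(Z,Y,w,g,\gamma^\perp)$ by replacing $N(\varepsilon,\Omega)$ with $N(0,\Omega)$.

Inequality \eqref{sing} implies $\Omega\succeq I/4$. In that case the total variation distance between the two normal laws is at most $\|\Omega^{-1/2}\varepsilon\|_2/2\le\|\varepsilon\|_2$. Since $\EE\|\varepsilon\|_2\le a\sqrt n=0.01$, the laws $\PP$ and $\mathbb Q$ are within $0.02$ in total variation. In particular, $\mathbb Q(\mathcal A)\ge0.77$.

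Under $\mathbb Q$, the pair $(w,g)$ is independent of the data and of $\gamma^\perp$. Given the data and $w$, the right side of \eqref{error} is normal with variance $\sum_ic_i^2w_i^2+\|h\|_2^2$. On $\mathcal A$, with conditional probability at least $1-(3/4)^{20}\ge0.99$ given the data, this variance is at least $\min\{\kappa,a/(4n)\}^2$. This lower bound does not depend on $b$. Choose $b$ so small that any normal variable with at least this variance lies outside $[-\kappa b,\kappa b]$ with probability at least $0.99$. Then
\begin{align*}
\PP\{|\ip{\tilde\theta-\theta}{v}|>\kappa s(v)\}\ge0.77\cdot0.99^2-0.02>0.7 .
\end{align*}
This contradicts \eqref{contra} averaged over $(\mu,\gamma)$. \qed

\section{Proof of Results in \S\ref{sec:test}}

\subsection{Proof of Theorem~\ref{thm:fdr}}

Let $\cE_\ell$ be the event of Theorem~\ref{thm:main} for the $\ell$th subvector, and put $\hat\omega_\ell^2=\hat v_\ell^\top\hat V_\ell\hat v_\ell$. The direction $\hat v_\ell$ depends only on the pilot sample, and $\ip{\theta^{(\ell)}}{\hat v_\ell}=\theta_\ell$. By \eqref{mgf} and the Chernoff bound, for either sign and all $t>0$,
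\begin{align}\label{onetail}
\PP\big\{\pm\sqrt n(\ip{\hat\theta^{(\ell)}}{\hat v_\ell}-\theta_\ell)\ge t\hat\omega_\ell,\ \cE_\ell\big\}\le e^{-t^2/2}.
\end{align}

Let $P_\ell'$ equal $P_\ell$ on $\cE_\ell$ and equal one otherwise. By \eqref{onetail}, $\PP(P_\ell'\le x)\le x$ for every true null hypothesis and every $x\in[0,1]$. The step-up procedure applied to $P_1',\ldots,P_p'$ therefore has FDR at most $\alpha$ under any dependence \citep[Theorem 1.3]{BY2001}. It coincides with our procedure on $\bigcap_\ell\cE_\ell$, which has probability at least $1-pe^{-ck}$. This proves the FDR bound.

On $\cE_\ell$, inequality \eqref{dom} and the definition of $\hat v_\ell$ give $\hat\omega_\ell\le\omega_\ell^*$. Apply \eqref{onetail} with $t=\sqrt{2\log(1/\beta)}$ and the sign opposite to that of $\theta_\ell$. Under \eqref{power}, with probability at least $1-\beta-e^{-ck}$,
\begin{align*}
\sqrt n\,|\ip{\hat\theta^{(\ell)}}{\hat v_\ell}|\ge\hat\omega_\ell\sqrt{2\log(2pa_p/\alpha)} .
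\end{align*}
Then $P_\ell\le\alpha/(pa_p)$, which is the smallest critical value, so $H_{0,\ell}$ is rejected. \qed

\end{document}
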